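\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\PF}{{\mathbb F}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Bs}{{\rm Bs}\,}
\newcommand{\Proj}{{\rm Proj}\,}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\fib}{{\mathfrak f}}
\newcommand{\eps}{\epsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm \roman{enumi})}

\begin{document}

\title[Fano threefolds with anticanonical base points]{Weierstrass equations for Gorenstein Fano threefolds with anticanonical base points}
\author{Claude}
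\date{Autonomous unpublished manuscript}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $X$ be a complex Fano threefold with canonical Gorenstein singularities and $\Bs|{-}K_X| \neq \emptyset$, and let $W$ be the image of its anticanonical map. Iskovskikh found all smooth $X$ (\cite{Isk}), and Jahnke and Radloff gave a list of the pairs $(X,W)$ in general (\cite{JR}, Theorem~1.1). This note derives the classification from a Weierstrass equation for the anticanonical ring.

The computation also shows that {\em the theorem of \cite{JR} is false as stated}: five families are missing. They form case (d) below. All other cases are those of \cite{JR}. We write $\Sigma_e$ for the Hirzebruch surfaces and $\widehat{C}_m$ for the cone over the rational normal curve of degree $m$.

\begin{theorem} \label{main}
A Fano threefold $X$ with canonical Gorenstein singularities and $\Bs|{-}K_X| \neq \emptyset$ belongs to exactly one of the following classes.
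\begin{enumerate}
 \item The base locus is a point, $({-}K_X)^3 = 2$, and $X \subset \PN(1^4,2,3)$ is the complete intersection of a sextic $F_6$ with a quadric $Q$ in the four variables of weight one. The surface $W$ is $\{Q = 0\} \subset \PN_3$.
 \item The base locus is isomorphic to $\PN_1$, and
 \begin{enumerate}
  \item $W \simeq \Sigma_1$, $({-}K_X)^3 = 4$, and $X$ is obtained from a sextic in $\PN(1^3,2,3)$ by blowing up a complete intersection curve of arithmetic genus one; or
  \item $W \simeq \PN_1 \times \PN_1$, $({-}K_X)^3 = 6$, and $X \simeq S_1 \times \PN_1$ for a Du Val del Pezzo surface $S_1$ of degree one; or
  \item $W \simeq \widehat{C}_m$ with $3 \le m \le 12$, $({-}K_X)^3 = 2m-2$, and $X$ is the anticanonical model of $Bl_{\Gamma_0}(U_m)$, with $U_m$ and $\Gamma_0$ as below; or
  \item $W \simeq \Sigma_e$ with $2 \le e \le 6$, $({-}K_X)^3 = 2e+2$, and $X$ is obtained from a Weierstrass model over $\Sigma_e$ with line bundle $\xi + \fib$ (see section~\ref{prel}) by blowing down the section at infinity to $\PN_1$.
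 \end{enumerate}
\end{enumerate}
Every case in {\rm ii)} occurs, for all the listed values of $m$ and $e$.
\end{theorem}

\noindent In (c), $\mu\colon U_m \to \PF = \PN(\sO_{\PN_1}(m) \oplus \sO_{\PN_1}(m-4) \oplus \sO_{\PN_1})$ is a double cover with canonical singularities and ${-}K_{U_m} = \mu^*\sO(1)$. Let $F$ be a fiber of $\PF$. The curve $\Gamma_0 \simeq \PN_1$ lies in the smooth locus of $U_m$ and in the ramification divisor. It is the reduced preimage of the complete intersection of the surface $B \in |\sO(1) - mF|$ with a member of $|\sO(1)|$ that is general, meaning that it belongs to the dense orbit of ${\rm Aut}(\PF)$. For $m \ge 4$ the system $|{-}K_{U_m}|$ is free and defines a map of degree two, and $({-}K_{U_m})^3 = 4m-8$. For $m = 3$ the divisor ${-}K_{U_m}$ is negative on $\Gamma_0$ and on no other curve.

\vspace{0.2cm}

Example~\ref{counter} is a threefold of type (d) that can be checked by hand. All threefolds of this type are singular along a curve, so the statement of \cite{JR} holds unchanged for isolated singularities. The set of possible degrees is also unchanged.

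As in \cite{Isk} and \cite{JR}, we start from a general anticanonical surface and blow up the base curve. From there the proof in \cite{JR} uses $\KQ$--factorializations, terminal modifications, flops, and the classifications of extremal contractions and of varieties of minimal degree. Prokhorov's shorter argument for terminal $X$ of Picard number one (\cite{Pr}, section~4) also rests on extremal contractions. None of these tools is needed here. The exceptional divisor $\Sigma_e$ is a section of an elliptic fibration, whose Weierstrass equation presents the anticanonical ring. Canonical singularities force one inequality, $e \le 6c$ with $c \le 2$, and its solutions give the list in ii). The double cover $U_m$ comes from a substitution in the same equation.

Weierstrass models with a contractible section are used by H\"oring and Secci (\cite{HS}) for smooth Fano fourfolds with a base surface. The argument for $e \le 6c$ is the one that bounds $e$ for elliptic Calabi--Yau threefolds over $\Sigma_e$ (\cite{MV}). Case i) is treated by the graded ring method, as in \cite{Mella} and \cite{JR}.

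%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries} \label{prel}

The classification uses the following two results.

\begin{theorem}[Shokurov \cite{Sho}, Reid \cite{Reid}; see also \cite{Mella}] \label{eleph}
On a Fano threefold with canonical Gorenstein singularities, a general anticanonical divisor is a K3 surface with at worst Du Val singularities.
\end{theorem}

\begin{theorem}[Saint--Donat \cite{SD}; see also \cite{Huy}, Chapter~2] \label{sd}
Let $D$ be a nef and big divisor on a smooth K3 surface with $\Bs|D| \neq \emptyset$. Then $|D| = \Gamma + |mf|$ and $h^0(D) = m+1$, where $m \ge 2$, $|f|$ is an elliptic pencil and $\Gamma \simeq \PN_1$ is a section of it.
\end{theorem}

We also use Kawamata--Viehweg vanishing: if $D$ is a Cartier divisor on a projective variety with canonical singularities and $D - K$ is nef and big, then $H^i(D) = 0$ for $i > 0$.

Let $\rho\colon Z \to X$ be a birational morphism of normal projective Gorenstein varieties. A rational function whose divisor is $\rho$--exceptional is constant. Thus $\KQ$--linearly equivalent exceptional divisors are equal, and in particular
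\begin{equation} \label{crep}
 K_Z \sim_{\KQ} \rho^*K_X \mbox{ and } X \mbox{ canonical} \quad \Longrightarrow \quad Z \mbox{ canonical.}
\end{equation}

On $\Sigma_e$ let $\xi$ be a minimal section and $\fib$ a fiber. We use homogeneous coordinates $t_0, t_1$ of class $\fib$, $u$ of class $\xi$, and $v$ of class $\xi + e\fib$. The sections of $k\xi + l\fib$ are the polynomials
\begin{equation} \label{mon}
 \sum_{j=0}^k p_j(t_0,t_1)\,u^{k-j}v^j, \qquad \deg p_j = l - ej.
\end{equation}

Let $L$ be a line bundle on a smooth variety $\Sigma$, and let $a \in H^0(4L)$, $b \in H^0(6L)$ satisfy $4a^3 + 27b^2 \neq 0$. The {\em Weierstrass model} with these data is the family $\psi\colon T \to \Sigma$ of projective plane cubics
\begin{equation} \label{weq}
 y^2 = x^3 + ax + b,
\end{equation}
where $x$ and $y$ take values in $2L$ and $3L$. It is Gorenstein and smooth along the section at infinity $E$. Since $dx/y$ generates the relative dualizing sheaf,
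\begin{equation} \label{can}
 K_T = \psi^*(K_\Sigma + L) \quad \mbox{and} \quad E|_E = -L.
\end{equation}
The next lemma is the classical construction of this model (cf. \cite{Del}, \cite{Nak}). We prove it because we do not assume flatness.

\begin{lemma} \label{wei}
Let $\psi\colon T \to \Sigma$ be a projective morphism from a normal variety onto a smooth one, with general fiber an elliptic curve. Let $E \subset T$ be a Cartier divisor mapping isomorphically to $\Sigma$, and put $L = -E|_E$. Let $M = E + \psi^*H$ for a divisor $H$ on $\Sigma$, and suppose that $|2M|$ and $|3M|$ have no base points on $E$.

Then there are rational sections $x$ of $\psi^*(2L)$ and $y$ of $\psi^*(3L)$, satisfying an equation {\rm (\ref{weq})}, such that for all $n \ge 0$
\[H^0(T, nM) = \bigoplus_{\substack{i \ge 0,\ \eps \in \{0,1\} \\ 2i+3\eps \le n}} H^0\bigl(\Sigma,\, nH - (2i+3\eps)L\bigr)\,x^iy^\eps.\]
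If $M$ is $\psi$--ample, then $T$ is the Weierstrass model given by this equation.
\end{lemma}

\begin{proof}
Work first over an affine open subset ${\rm Spec}\,A$ of $\Sigma$, with a trivialization of $L$. Let $P_k$ be the $A$--module of functions that are regular off $E$ and have a pole of order at most $k$ along $E$. An elliptic curve has no function with a single simple pole, so $P_1 = P_0 = A$. The leading coefficient along $E$ embeds $P_k/P_{k-1}$ in $A$. By hypothesis there are $x \in P_2$ and $y \in P_3$ with leading coefficient $1$. Each $k \ge 2$ is uniquely of the form $2i+3\eps$. By induction on $n$, the monomials $x^iy^\eps$ with $2i+3\eps \le n$ are therefore an $A$--basis of $P_n$.

We have $y^2 - x^3 \in P_5$, and completing the square and the cube gives (\ref{weq}). This normalization determines $x$ and $y$. Indeed, any other choice has the form $x + \alpha$, $y + \beta x + \gamma$, and the coefficients of $xy$, $y$ and $x^2$ in its equation give $\beta = \gamma = \alpha = 0$. Hence a change of trivialization multiplies $x, y, a, b$ by $\lambda^2, \lambda^3, \lambda^4, \lambda^6$ for a unit $\lambda$, and these functions glue to sections as claimed. The discriminant is nonzero because the general fiber is elliptic. The projection formula now gives $H^0(T,nM)$.

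If $M$ is $\psi$--ample, so is $E$. Then locally $T = \Proj \bigoplus_n P_n$. This is the sextic $y^2 = x^3 + axz^4 + bz^6$ in $\PN_A(1,2,3)$, where $z = 1 \in P_1$, and so it is the Weierstrass model.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The General Elephant} \label{elephant}

Let $X$ be as in Theorem~\ref{main}, so that $X = \Proj R$ with
\[R = \bigoplus_{n \ge 0} H^0(X, {-}nK_X).\]
Let $\bar{S} \in |{-}K_X|$ be general and let $\nu\colon S \to \bar{S}$ be its minimal resolution. By Theorem~\ref{eleph} and vanishing, the restriction maps
\begin{equation} \label{res}
 H^0(X, {-}nK_X) \lra H^0(S, \nu^*({-}nK_X))
\end{equation}
are surjective. So Theorem~\ref{sd} applies and gives
\[\nu^*({-}K_X) = \Gamma + mf, \quad \Bs|{-}K_X| = \nu(\Gamma), \quad ({-}K_X)^3 = 2m-2, \quad h^0({-}K_X) = m+2.\]
We have $(\Gamma + mf)\cdot\Gamma = m-2$, and $\Gamma + mf$ is positive on every other curve meeting $\Gamma$. This yields Shin's alternative (\cite{Shin}). If $m = 2$, the base locus is a point. If $m \ge 3$, then $\nu$ is an isomorphism near $\Gamma$ and the base locus is $\Gamma \simeq \PN_1$. In that case the Cartier divisor $\bar{S}$ is smooth along $\Gamma$, and hence so is $X$.

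\begin{lemma} \label{free}
For $k \ge 2$, the system $|{-}kK_X|$ has no base points on $\nu(\Gamma)$.
\end{lemma}

\begin{proof}
The divisor $k(\Gamma + mf) - \Gamma = (k-1)(\Gamma + mf) + mf$ is nef and big on $S$, so its $H^1$ vanishes. Every section of $\sO_\Gamma(k(m-2))$ therefore extends to $S$, and then to $X$ by (\ref{res}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Case of a Base Point}

\begin{proposition} \label{point}
If $m = 2$, then $X$ and $W$ are as in Theorem~\ref{main}, {\rm i)}.
\end{proposition}

\begin{proof}
Let $s_3 \in R_1$ be the equation of $\bar{S}$. By Lemma~\ref{free} we may apply Lemma~\ref{wei} to $S \to \PN_1$, with $E = \Gamma$ and $H = L = \sO(2)$. Together with (\ref{res}) this gives
\[R/(s_3) = \KC[s_0,s_1,s_2,x,y]/(s_0s_2 - s_1^2,\ y^2 - x^3 - ax - b).\]
Here $s_i, x, y$ have degrees $1, 2, 3$, and $a, b$ are forms of degrees $4, 6$ in $s_0, s_1, s_2$.

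Lifting the generators gives a surjection $\KC[s_0, \dots, s_3,x,y] \to R$. Call its kernel $I$. After adding multiples of $s_3$, the two relations become elements $Q$ and $F_6$ of $I$. As $s_3$ is not a zero divisor in $R$, we get $I = (Q,F_6) + s_3I$, so $I = (Q,F_6)$ by induction on the degree.

The form $Q$ differs from $s_0s_2 - s_1^2$ by $s_3$ times a linear form. It is therefore an irreducible quadric in $s_0, \dots, s_3$. Since $F_6$ is monic in $y$, every point of $\{Q = 0\} \subset \PN_3$ is the image of a point of $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Examples with a Base Curve} \label{examples}

This section proves the existence statement of Theorem~\ref{main}. The classification does not depend on it. We begin with the simplest threefold missing from \cite{JR}.

\begin{example} \label{counter}
Consider the toric $\PN(1,1,2,3)$--bundle over $\PN_1$ with base coordinates $t_0, t_1$, fiber coordinates $u,v,x,y$, and bidegrees
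\[\begin{array}{cccccc}
 t_0 & t_1 & u & v & x & y \\ \hline
 0 & 0 & 1 & 1 & 2 & 3 \\
 1 & 1 & 0 & 6 & 2 & 3
\end{array}\]
A class $(k,l)$ is ample if $l > 6k > 0$. Let $X$ be the hypersurface
\[y^2 = x^3 + u^5v\]
of bidegree $(6,6)$. It avoids the singularities of the ambient space. It is a locally trivial bundle over $\PN_1$, and the only singularity of its fiber is a point of type $E_8$. So $X$ is Gorenstein and canonical. By adjunction ${-}K_X$ has class $(7,13) - (6,6) = (1,7)$, which is ample. Its sections are $p\,u + q\,v$ with forms $p, q$ in $t_0, t_1$ of degrees $7$ and $1$. Thus $\Bs|{-}K_X| = \{u = v = 0\} \simeq \PN_1$, and $W \subset \PN_9$ is a smooth scroll isomorphic to $\Sigma_6$.
\end{example}

\begin{proposition} \label{exist}
Let $c \le 2$ and $0 \le e \le 6c$ be integers with $m := e + 4 - 2c \ge 3$. There is a canonical Gorenstein Fano threefold of degree $2m-2$ with a base curve, such that $W \simeq \Sigma_e$ if $c < 2$ and $W \simeq \widehat{C}_m$ if $c = 2$.
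\end{proposition}

\begin{proof}
On $\Sigma_e$ put $L = \xi + c\fib$ and $H = -K_{\Sigma_e} - L = \xi + (e+2-c)\fib$. The system $|H|$ is free, $H^2 = m$, and its image is the required surface $W$. Let $\psi\colon T \to \Sigma_e$ be the Weierstrass model with $a = 0$ and $b = u^5v\,p(t_0,t_1)$, where $p$ has degree $6c - e$ and no multiple roots.

Off $E$, the threefold $T$ is locally a double cover of a smooth variety, branched along $x^3 + b = 0$. Such a cover is log terminal if the branch divisor has log canonical threshold greater than $1/2$ (\cite{KM}, Proposition~5.20). For germs in disjoint sets of variables, ${\rm lct}(g_1 + g_2) = \min\{1, {\rm lct}(g_1) + {\rm lct}(g_2)\}$ (\cite{Kol}, Proposition~8.21). The divisor of $b$ has normal crossings and multiplicities at most $5$, so our threshold is at least $1/3 + 1/5 > 1/2$. Being Gorenstein, $T$ is canonical.

Put $M = E + \psi^*H$. By (\ref{can}), $K_T = -\psi^*H$ and $M|_E = (m-2)\fib$. Hence $M$ is nef, and $M^3 = H^2 + (m-2)\fib\cdot H = 2m-2$. So $M$ and $M - K_T$ are nef and big. By the base point free theorem (\cite{KM}, Theorem~3.3), $|kM|$ is free for all $k \gg 0$. Thus $M = \rho^*A$ for a birational morphism $\rho\colon T \to X$ to a normal variety and an ample Cartier divisor $A$. The map $\rho$ contracts $E$ to a curve. From $K_T \sim E - M$ we obtain $K_X \sim -A$ and $K_T = \rho^*K_X + E$, so $X$ is a canonical Gorenstein Fano threefold. Finally, $\psi_*\sO_T(E) = \sO_{\Sigma_e}$ gives $|M| = E + \psi^*|H|$. The base locus of $|{-}K_X|$ is therefore $\rho(E)$, and the image is $W$.
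\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The General Setting in the Case of a Base Curve} \label{setting}

We return to the notation of section~\ref{elephant} and assume $m \ge 3$. Let $\sigma\colon Y \to X$ be the blowup of $\Gamma \subset X_{\rm reg}$, with exceptional divisor $E \simeq \Sigma_e$. Then $Y$ is canonical and Gorenstein, and smooth along $E$. Put
\[H = {-}K_Y|_E \quad \mbox{and} \quad L = -E|_E.\]
Adjunction gives $H + L = -K_E = 2\xi + (e+2)\fib$, and $L\cdot\fib = 1$. So for some integer $c$
\[L = \xi + c\fib \quad \mbox{and} \quad H = \xi + (e+2-c)\fib.\]

We have $H^0({-}K_Y) = H^0({-}K_X)$. The strict transform of $\bar{S}$ is a member of $|{-}K_Y|$ isomorphic to $\bar{S}$, on which $E$ cuts out $\Gamma$. By (\ref{res}), the trace of $|{-}K_Y|$ on this member pulls back to the free system $|mf|$ on $S$. Hence $|{-}K_Y|$ is free and defines a morphism $\varphi\colon Y \to W \subset \PN_{m+1}$. Moreover $({-}K_Y)^3 = (mf)^2 = 0$ and $H^2 = mf\cdot\Gamma = m$. As $H$ is nef, we get
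\begin{equation} \label{num}
 c \le 2 \quad \mbox{and} \quad m = e + 4 - 2c.
\end{equation}
These intersection numbers also show that $W$ is a surface and that $\varphi(E) = W$. So $H^0({-}K_Y) \to H^0(E,H)$ is injective. Both spaces have dimension $m+2$, the second by (\ref{mon}). Thus $\varphi|_E$ is given by the complete system $|H|$. If $c < 2$, it is an isomorphism onto $W$. If $c = 2$, then $e = m$, and it contracts $\xi$ to the vertex of $W = \widehat{C}_m$.

\begin{lemma} \label{near}
The rational map $(\varphi|_E)^{-1}\circ\varphi\colon Y \dashrightarrow \Sigma_e$ is a morphism near $E$.
\end{lemma}

\begin{proof}
Only the case $c = 2$ and a point $q \in \xi \subset E$ need attention. The surface $\Sigma_m$ is embedded in $W \times \PN_1$ by $\varphi|_E$ and $(t_0:t_1)$. So it suffices to show that the induced map $Y \dashrightarrow \PN_1$ is defined at $q$. Write it as $(g_0:g_1)$ with coprime elements of the regular local ring $\sO_{Y,q}$.

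The functions $s_i = t_0^{m-i}t_1^iu/v$, $0 \le i \le m$, are regular on $W$ at the vertex, and
\[\varphi^*s_i = h\,g_0^{m-i}g_1^i\]
for a rational function $h$. Since $hg_0^m$ and $hg_1^m$ are regular at $q$, so is $h$. On $E$, one of the $s_i$ is a local equation of $\xi$, so one of the $\varphi^*s_i$ has order one at $q$. As $m \ge 2$, the functions $g_0$ and $g_1$ cannot both vanish at $q$.
\end{proof}

Let $T$ be the normalization of the closure of the graph of this map, with projections $\tau\colon T \to Y$ and $\psi\colon T \to \Sigma_e$. For $c < 2$ we have $T = Y$. In either case $\tau$ is an isomorphism over a neighborhood of $E$, so we may view $E$ as a Cartier divisor on $T$ and a section of $\psi$.

\begin{proposition} \label{ring}
The threefold $T$ is a Weierstrass model over $\Sigma_e$ with line bundle $L$, and it has canonical singularities. If $a, b$ are its coefficients, then $R$ is the sum of the pieces of degree $nH$, $n \ge 0$, of the $\Pic(\Sigma_e)$--graded ring
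\[\KC[t_0,t_1,u,v,x,y]/(y^2 - x^3 - ax - b), \qquad \deg x = 2L, \quad \deg y = 3L.\]
\end{proposition}

\begin{proof}
A general fiber of $\psi$ is a general fiber of $\varphi$. It is smooth, since the singular locus of $Y$ has dimension at most one. It is connected, since $T$ is irreducible and $\psi$ has a section. It is elliptic, since $K_Y$ is a pullback from $W$. Now put
\[M = \tau^*\sigma^*({-}K_X) = E + \psi^*H.\]
By Lemma~\ref{free}, $|2M|$ and $|3M|$ have no base points on $E$. The map $T \to Y \times \Sigma_e$ is finite, $\sigma$ contracts only curves in $E$, and $\psi$ is injective on $E$. Hence $T \to X \times \Sigma_e$ is finite, and $M$ is $\psi$--ample.

Lemma~\ref{wei} now describes both $T$ and $R = \bigoplus H^0(T,nM)$. The condition $2i + 3\eps \le n$ there can be dropped, because $nH - kL$ is negative on $\fib$ for $k > n$. By (\ref{can}), $K_T \sim -\psi^*H \sim \tau^*K_Y$, so $T$ is canonical by (\ref{crep}).
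\end{proof}

\begin{lemma} \label{bound}
We have $e \le 6c$.
\end{lemma}

\begin{proof}
Suppose $e > 6c$. As $e \ge 0$, also $e > 4c$. By (\ref{mon}), $a = u^4a_0$ and $b = u^6b_0$, where $a_0$ and $b_0$ depend only on $t_0, t_1$. Work in the chart $t_0 = v = 1$ with $t = t_1$. The substitution $x = u^2x'$, $y = u^3y'$ defines a birational morphism to $T$ from the threefold $y'^2 = x'^3 + a_0x' + b_0$. It takes the local generator $dt \wedge du \wedge dx/y$ of $\omega_T$ to
\[\frac{dt \wedge du \wedge dx'}{u\,y'},\]
which has a pole along the divisor $u = 0$. This is impossible, as $T$ is canonical.
\end{proof}

By Lemma~\ref{bound}, (\ref{num}) and $m \ge 3$, only the following values remain.
\[\begin{array}{c|c|c|c|c}
 c & e & m & W & \mbox{case} \\ \hline
 0 & 0 & 4 & \PN_1 \times \PN_1 & \mbox{(b)} \\
 1 & 1 & 3 & \Sigma_1 & \mbox{(a)} \\
 1 & 2, \dots, 6 & e+2 & \Sigma_e & \mbox{(d)} \\
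 2 & 3, \dots, 12 & e & \widehat{C}_m & \mbox{(c)}
\end{array}\]
Since $({-}K_X)^3 = 2m-2$, this proves the numerical part of Theorem~\ref{main}. In the last two sections we read off $X$ from the ring $R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Case $W = \widehat{C}_m$}

\begin{proposition} \label{cone}
If $c = 2$, then $X$ is the anticanonical model of $Bl_{\Gamma_0}(U_m)$, where $U_m$ and $\Gamma_0$ have the properties listed after Theorem~\ref{main}.
\end{proposition}

\begin{proof}
1.) {\em The double cover.} Here $L = \xi + 2\fib$ and $e = m \ge 3$. By (\ref{mon}), $a$ has degree at most $2$ in $v$, and $b$ has degree at most $4$. So $a = u^2a'$ and $b = u^2b'$, where $a'$ is quadratic and $b'$ is quartic in $u, v$. The substitution
\begin{equation} \label{sub}
 x = ur, \qquad y = uw
\end{equation}
turns (\ref{weq}), after division by $u^2$, into
\begin{equation} \label{ueq}
 w^2 = g, \qquad g = ur^3 + ua'r + b'.
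\end{equation}
Regard $u, r, v$ as the fiber coordinates of the scroll $\PF$, of classes $\sO(1) - mF$, $\sO(1) - (m-4)F$ and $\sO(1)$. Then $g$ is a section of $\sO(4) - (4m-12)F$, and we give $w$ half this class. If we identify $H$ with $\sO(1)$ and $\fib$ with $F$, then (\ref{sub}) preserves degrees.

As a cubic in $r$, the polynomial $g$ has nonzero discriminant and leading coefficient $u$. It therefore has no multiple factor. So (\ref{ueq}) defines a normal Gorenstein double cover $\mu\colon U = U_m \to \PF$. From ${-}K_{\PF} = \sO(3) - (2m-6)F$ we get ${-}K_U = \mu^*\sO(1)$.

\vspace{0.2cm}

2.) {\em The curve.} Let $\Gamma_0 = \{u = v = w = 0\} \simeq \PN_1$. It is the reduced preimage of the intersection of $B = \{u = 0\}$ with $\{v = 0\} \in |\sO(1)|$. The latter member is general: any section of $\sO(1)$ in which $v$ appears is carried to $v$ by an automorphism of $\PF$.

Near a point of $\Gamma_0$ we may set $r = 1$ and, say, $t_0 = 1$, $t_1 = t$. Then (\ref{ueq}) reads $u = w^2 - ua' - b'$. Hence $U$ is smooth along $\Gamma_0$ with local coordinates $t, v, w$, the ideal of $\Gamma_0$ is locally $(v,w)$, and
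\begin{equation} \label{order}
 u \equiv w^2 \mod (v,w)^3.
\end{equation}

\vspace{0.2cm}

3.) {\em The anticanonical ring of $\tilde{U} = Bl_{\Gamma_0}(U)$.} The sections of ${-}nK_{\tilde{U}}$ are the sections of ${-}nK_U$ that vanish to order at least $n$ along $\Gamma_0$. A basis of $H^0({-}nK_U)$ is given by the monomials
\[t_0^kt_1^l\,u^\alpha v^\beta r^iw^\eps, \qquad \eps \in \{0,1\},\]
of class $\sO(n)$. They satisfy $\alpha + \beta + i + 2\eps = n$. By (\ref{order}) their leading terms along $\Gamma_0$ are $t^lv^\beta w^{2\alpha + \eps}$. For fixed $n$ these are pairwise distinct, so they cannot cancel. Thus $H^0({-}nK_{\tilde{U}})$ is spanned by the monomials with $2\alpha + \beta + \eps \ge n$, that is, with
\[\alpha \ge i + \eps.\]
These are exactly the images under (\ref{sub}) of the monomials that form a basis of $R_n$ in Proposition~\ref{ring}. So (\ref{sub}) identifies $R$ with the anticanonical ring of $\tilde{U}$.

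\vspace{0.2cm}

4.) {\em The singularities of $U$.} Among the sections of ${-}2K_{\tilde{U}}$ are $v^2$, $pu^2$ and $qur$, for all forms $p, q$ in $t_0, t_1$ of degrees $2m$ and $2m-4$. The sections $v^2$ and $pu^2$ have no common zero off $\Gamma_0$. Along $\Gamma_0$, the leading terms of $v^2$ and $qur$ are $v^2$ and $qw^2$, and these have no common zero on the exceptional divisor. So $|{-}2K_{\tilde{U}}|$ is free. We obtain a birational morphism $\rho\colon \tilde{U} \to \Proj R = X$ with $K_{\tilde{U}} \sim_{\KQ} \rho^*K_X$. By (\ref{crep}), $\tilde{U}$ is canonical. As $U$ is smooth along $\Gamma_0$, it is canonical too.

\vspace{0.2cm}

Finally, $H^0({-}K_U) = H^0(\PF, \sO(1))$. For $m \ge 4$ the system $|\sO(1)|$ is free and birational, with $\sO(1)^3 = 2m-4$. For $m = 3$ its base locus is the curve $\{u = v = 0\}$, on which $\sO(1)$ has degree $-1$. This gives the remaining assertions about $U_m$.
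\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Case $W = \Sigma_e$}

\begin{proposition} \label{ruled}
If $c < 2$, then $X$ is as in Theorem~\ref{main}, {\rm ii)}, {\rm (a)}, {\rm (b)} or {\rm (d)}.
\end{proposition}

\begin{proof}
We follow the table in section~\ref{setting}.

Let $c = e = 0$. Then $L = \xi$, $H = \xi + 2\fib$, and $a, b$ are forms in $u, v$ alone. So (\ref{weq}) defines a sextic $S_1 \subset \PN(1,1,2,3)$. By Proposition~\ref{ring}, $R_n$ is the tensor product of the degree $n$ part of its coordinate ring with $\KC[t_0,t_1]_{2n}$. Hence $X \simeq S_1 \times \PN_1$. Since $X$ is canonical, $S_1$ has Du Val singularities, and by adjunction it is a del Pezzo surface of degree one.

Let $c = e = 1$. The sections $(s_0,s_1,s_2) = (ut_0,ut_1,v)$ of $L$, together with $t_0, t_1$, embed $\Sigma_1$ in $\PN_2 \times \PN_1$ as $\{t_0s_1 = t_1s_0\}$. Under this embedding $L = \sO(1,0)$ and $H = \sO(1,1)$. So $a, b$ are forms in the $s_i$, and (\ref{weq}) defines a sextic $V \subset \PN(1^3,2,3)$. The sections of $nH - kL$ are the restrictions of the forms of bidegree $(n-k,n)$. Proposition~\ref{ring} therefore says that
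\[X = \{t_0s_1 = t_1s_0\} \subset V \times \PN_1.\]
The sextic $V$ avoids the two singular points of $\PN(1^3,2,3)$. The locus $s_0 = s_1 = 0$ in $V$ is a Weierstrass sextic in $\PN(1,2,3)$, hence an irreducible curve of arithmetic genus one. Thus $s_0, s_1$ form a regular sequence along it, and $X$ is the blowup of $V$ in this curve.

Let $c = 1$ and $2 \le e \le 6$. Then $Bl_\Gamma(X) = Y = T$ is a Weierstrass model with line bundle $\xi + \fib$ and section at infinity $E$. This is (d).
\end{proof}

Propositions~\ref{point}, \ref{exist}, \ref{cone} and \ref{ruled}, with the table in section~\ref{setting}, prove Theorem~\ref{main}.

\begin{remark}
In case (d), $u^2$ divides $a$ and $u^3$ divides $b$ by (\ref{mon}). So $Y$ is singular along the curve $C = \{u = x = y = 0\}$. As $C$ is disjoint from $E$, the threefold $X$ is singular along a curve as well.

This curve explains the omission in \cite{JR}. The first proposition of section~8 there asserts that $Z = \psi^{-1}(\xi)$ is the exceptional set of an extremal contraction of $Y$. When $Z$ is singular along a curve, it deduces that the normalization of $Z$ is $\PN_1 \times \PN_1$. In case (d), however, $Z$ is the family of cuspidal cubics $y^2 = x^3$ over $\xi$. Since $L\cdot\xi = 1-e$, its normalization is $\Sigma_{e-1}$, with the negative section lying over $C$. The divisor $E + 2\psi^*(\xi + e\fib)$ is ample on $E$. It is therefore nef, and it vanishes exactly on the complete curves in $Z \setminus E$, that is, on $C$ alone. Since ${-}K_Y\cdot C = 1$, the curve $C$ spans a $K_Y$--negative extremal ray. The divisor $Z$ is negative on this ray, but the contraction is small.
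\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
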